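# Lifting the μ-ordinary Hasse invariant: effective bounds at every good prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldring and Nicole proved that some power of the μ-ordinary Hasse invariant of a unitary Shimura variety lifts to characteristic zero, and left the least exponent open. We bound this exponent explicitly at every good prime $p$, including $p=2$, in terms of $p$ and the signature alone. In signature $(a,b)$ the invariant itself lifts if $p\ge a+b$ or $p(p-1)\ge 2ab+a+b$. We also show that it does not always lift: for each $p$ the least exponent is unbounded. The main tools are two Kodaira-type vanishing theorems that apply when $p$ is smaller than the dimension.

## 1. Introduction

### Setting

Fix a PEL datum of type A. Thus $B$ is a simple $\mathbf Q$-algebra with positive involution, its centre $F$ is a CM field, $[B:F]=r^2$, and $V$ is a skew-Hermitian $B$-module with $\dim_FV=nr$. Let $p$ be a prime of good reduction (called $\ell$ in [GN13]). Put $\mathbf F=\overline{\mathbf F}_p$ and $W=W(\mathbf F)$.

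Let $\mathcal S/W$ be the Kottwitz model at a neat level that is hyperspecial at $p$, and let $\mathcal Y$ be its minimal compactification. Denote their special fibres by $S$ and $Y$, and the ample Hodge line bundle on $\mathcal Y$ by $\lambda$. A line bundle has **weight $k$** if on $Y$ it is numerically equivalent to $\frac{k}{2r}\lambda$.

Let $(a_\tau)$ be the signature, indexed by the embeddings of $F$, so that $a_\tau+a_{\bar\tau}=n$. For any CM type $\Phi$ put
$$d=\dim S=\sum_{\tau\in\Phi}a_\tau a_{\bar\tau},\qquad \rho=\sum_{\tau\in\Phi}\max(a_\tau,a_{\bar\tau}),\qquad \gamma=\bigl(1-p^{-1}-\dots-p^{-\rho}\bigr)^{-1}.$$
Then $\gamma<\frac{p-1}{p-2}\le2$ for odd $p$, and $\gamma=2^\rho$ for $p=2$. We assume $d\geq1$.

Suppose $F$ is imaginary quadratic, $p$ is inert, and the signature is $(a,b)$ with $1\le a<b$. The main theorem of [GN13] gives a section $\mathrm{Ha}\in H^0(S,\omega_a^{p^2-1})$ whose non-vanishing locus is the μ-ordinary locus. Here $\omega_a$ is the determinant of the rank $a$ factor of the Hodge bundle. The theorem asserts that $\mathrm{Ha}^m$ lifts to characteristic zero for some $m$. The authors remark that they do not know the minimal $m$.

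### Previous results

The construction has since been extended to all data of type A [GN17], to Hodge type [KW], and to all Ekedahl–Oort strata [Bo, GK]. In that generality, lifts of powers come from Serre vanishing, which gives no bound on $m$.

The best general effective result I know is due to Lan and Suh [LS]: if $p\ge d$, then *cusp* forms of parallel weight $k>n$ lift. For compact $S$ this gives $m=1$ when $p\geq ab$. For Siegel varieties, Ghitza and Mullane [GM] treat non-cuspidal forms, again for $p\ge d$, and Böcherer and Nagaoka [BN] lift the classical Hasse invariant using theta series.

The condition $p\ge d$ comes from the Deligne–Illusie decomposition [DI], which can fail in larger dimension [Pe]. The decomposition is known to persist if the logarithmic cotangent bundle is a sum of bundles of rank $<p$ [Zh]. In signature $(a,b)$ the natural summand has rank $ab$, so this gives no improvement. I know of no earlier bound on $m$ valid at all good primes, and no earlier example with $m>1$ at every level.

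### New results

**Theorem A.** *Let $F$ be imaginary quadratic, $p$ inert, and the signature $(a,b)$ with $1\le a<b$.*

1. *$\mathrm{Ha}$ itself lifts if $p\ge a+b$ or if $p(p-1)\ge 2ab+a+b$.*
2. *For every odd $p$, $\mathrm{Ha}^m$ lifts whenever $m(p^2-1)\ge 4ab+a+b-4$. For $p=2$, it lifts whenever $3m>a+b+2^{b+1}(ab-1)$.*
3. *For every such $F$ and $p$, and every $\delta\ge2$, there is a datum of signature $(\delta,2\delta)$ with good reduction at $p$ and the following property. If $0<m(p^2-1)<\delta$, then $\mathrm{Ha}^m$ does not lift at any level prime to $p$.*

Parts 1 and 2 follow from a result for all CM fields and all forms of parallel weight. Define
$$k_0=\begin{cases}n&\text{if }p\ge n,\\ n+2\gamma(d-1)&\text{if }p<n.\end{cases}$$

**Theorem B.** *For any datum of type A, let $\mathcal M$ be a line bundle on $\mathcal Y$ of weight $k>k_0$. Then $H^i(Y,\mathcal M)=0$ for all $i>0$, and $H^0(\mathcal Y,\mathcal M)\to H^0(Y,\mathcal M)$ is surjective.*

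*In particular, the μ-ordinary Hasse invariant of [GN17] itself lifts for every odd good prime $p\ge n$, whatever the degree of $F$.*

Neither theorem assumes compactness. By flat base change, a form defined over the residue field of the reflex field that lifts over $W$ also lifts over the corresponding local ring of the reflex field.

I do not determine the least $m$ for every small $p$. For fixed odd $p$, the upper bound is quadratic in $n$, while the examples give a lower bound linear in $n$.

## 2. Two vanishing theorems

In this section $X$ is a smooth projective $\mathbf F$-scheme of pure dimension $d\ge1$, and $D$ is a possibly empty simple normal crossings divisor. Put $\Omega=\Omega^1_X(\log D)$ and $T=\Omega^\vee$. We write $\mathrm{Fr}$ for the absolute Frobenius and $\equiv$ for numerical equivalence. Fix a class $\omega\in N^1(X)_{\mathbf Q}$ satisfying:

**(P)** There is an effective divisor $D^+$ with support $D$ such that $\omega-\epsilon D^+$ is ample for all small $\epsilon>0$.

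In particular $\omega$ is nef. Let $L$ be a divisor with $L\equiv\kappa\omega$.

**Theorem 2.1.** *Suppose that $(X,D)$ lifts to $W/p^2$. Suppose that $\Omega$ is a direct summand of $\bigoplus_vP_v\otimes Q_v$, where $P_v,Q_v$ are vector bundles with $\operatorname{rk}P_v+\operatorname{rk}Q_v\le p$. If $\kappa>0$, then $H^i(X,K_X+L)=0$ for $i>0$.*

**Theorem 2.2.** *Let $\mathcal E$ be a finite set of vector bundles of rank at most $\rho$, each with determinant $\equiv\omega$. Define $\gamma$ from $p$ and $\rho$ as in §1. Assume:*

* **(Z1)** *$\Omega$ is a direct summand of $E'\otimes E''$ for some $E',E''\in\mathcal E$.*
* **(Z2)** *For each $E\in\mathcal E$ there are $E_1,E_2,E_3\in\mathcal E$, a vector bundle $H$, and exact sequences*
$$0\to \mathrm{Fr}^*E_1^\vee\to H\to \mathrm{Fr}^*E\to0,\qquad 0\to E_2\to H\to E_3^\vee\to0 .$$

*If $\kappa>2\gamma(d-1)$, then $H^i(X,K_X+L)=0$ for $i>0$.*

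### 2.1. Common preliminaries

Call $C\in D^b_{\rm coh}(X)$ **good** if $H^i(X,C)=0$ for all $i>0$. For a class $\mathcal C$ of objects, let $\langle\mathcal C\rangle$ be the smallest class that contains $\mathcal C$ and $D^{\le-d}$ and is closed under $[1]$, extensions and direct summands. We use three rules.

* If all objects of $\mathcal C$ are good, so are all objects of $\langle\mathcal C\rangle$.
* A relation $C\in\langle\mathcal C\rangle$ may be pulled back by $\mathrm{Fr}$, or tensored with $U[t]$ for a vector bundle $U$ and $t\ge0$. Hence relations among nonnegative shifts of vector bundles may be tensored together.
* If $P_\bullet$ is a left resolution of a sheaf $\mathcal F$ and $t\ge0$, then $\mathcal F[t]\in\langle P_0[t],\dots,P_{d-1}[t]\rangle$.

We also use Fujita's theorem [Fu]: for each coherent $\mathcal F$ there is an ample class $\xi$ such that $\mathcal F\otimes N$ is good for every line bundle $N$ with $N-\xi$ nef.

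Put $\kappa_0=0$ for Theorem 2.1 and $\kappa_0=2\gamma(d-1)$ for Theorem 2.2. Let $A=L-\epsilon D^+$, with $\epsilon>0$ rational and so small that $A-\kappa_0\omega$ is ample and $\lceil\epsilon D^+\rceil=D$. For $e\ge0$ put
$$A_e=\lfloor p^eA\rfloor,\qquad \mathcal L_e=\mathcal O(K_X+D+A_e).$$
We must show that $\mathcal L_0=\mathcal O(K_X+L)$ is good. The numerical classes $\mathcal L_e-p^eA$ form a bounded set.

The divisor $G_e=A_{e+1}-pA_e$ is supported on $D$, with coefficients in $[0,p-1]$. For such a divisor, the inclusion of logarithmic de Rham complexes $\Omega^\bullet\to\Omega^\bullet(G_e)$ is a quasi-isomorphism [Ha, Lemma 3.3]. Define
$$C_e=\mathrm{Fr}_*\bigl(\Omega^\bullet(G_e)\bigr)\otimes\mathcal O(A_e)[d]\ \simeq\ \mathrm{Fr}_*\Omega^\bullet\otimes\mathcal O(A_e)[d].$$
The projection formula and the Cartier isomorphism give, for $0\le j\le d$,
$$C_e^{-j}=\mathrm{Fr}_*(\mathcal L_{e+1}\otimes\Lambda^jT),\qquad \mathcal H^{-j}(C_e)=\mathcal L_e\otimes\Lambda^jT.\tag{1}$$

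### 2.2. Proof of Theorem 2.1

Deligne and Illusie split $\Omega^{\otimes j}\to\Lambda^j\Omega$ by dividing by $j!$. For a tensor product it suffices to divide by hook lengths.

**Lemma 2.3.** *Let $P,Q$ be free $\mathbf Z_{(p)}$-modules of ranks $a,b$ with $a+b\le p$. For every $j$, the product map $\mu:(P\otimes Q)^{\otimes j}\to\Lambda^j(P\otimes Q)$ has a $\mathrm{GL}(P)\times\mathrm{GL}(Q)$-equivariant section.*

*Proof.* Let $\alpha$ run over the partitions of $j$ with at most $a$ rows and at most $b$ columns. Their hook lengths are at most $a+b-1<p$. So the product $\eta_\alpha$ of the hook lengths of $\alpha$ is a unit in $\mathbf Z_{(p)}$.

Let $y_\alpha\in\mathbf Z[S_j]$ be a Young symmetrizer and $e_\alpha$ the corresponding central idempotent. The element $y_\alpha/\eta_\alpha$ is a primitive idempotent in a matrix algebra of size $j!/\eta_\alpha$. Schur's lemma therefore gives $\sum_{g\in S_j}g^{-1}y_\alpha g=\eta_\alpha^2e_\alpha$.

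Let $\theta=\sum_\alpha\eta_\alpha^{-2}y_\alpha$ act on $P^{\otimes j}$. Let $\mathrm{alt}:\Lambda^j(P\otimes Q)\to(P\otimes Q)^{\otimes j}$ be antisymmetrization without denominators. For the diagonal action of $S_j$ we have $\mu g^{-1}=\operatorname{sgn}(g)\mu$, so
$$\mu\circ(\theta\otimes1)\circ\mathrm{alt}\circ\mu=\sum_g\mu\circ g^{-1}(\theta\otimes1)g=\mu\circ\Bigl(\sum_\alpha e_\alpha\otimes1\Bigr)=\mu .$$
The last equality can be checked over $\mathbf Q$. There, $\mu$ kills the product of the $\beta$-isotypic part of $P^{\otimes j}$ and the $\beta'$-isotypic part of $Q^{\otimes j}$ unless $\beta'$ is the transpose of $\beta$. By Schur–Weyl duality, both parts are then nonzero only if $\beta$ has at most $a$ rows and at most $b$ columns.

Since $\mu$ is surjective, $(\theta\otimes1)\circ\mathrm{alt}$ is a section. ∎

The existence of such sections for all $j$ passes to direct sums and direct summands. So $\Omega^{\otimes j}\to\Lambda^j\Omega$ has a section for every $j$.

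The lifting of $(X,D)$ gives a map $\Omega[-1]\to\mathrm{Fr}_*\Omega^\bullet$ in the derived category that induces the inverse Cartier isomorphism on $\mathcal H^1$ [DI, 2.1 and 4.2]. The Cartier isomorphism is multiplicative. Hence the composites
$$\Lambda^j\Omega[-j]\to\Omega^{\otimes j}[-j]\to(\mathrm{Fr}_*\Omega^\bullet)^{\otimes j}\to\mathrm{Fr}_*\Omega^\bullet$$
sum to an isomorphism. Thus $C_e\simeq\bigoplus_j\mathcal L_e\otimes\Lambda^jT[j]$.

If all $\mathcal L_{e+1}\otimes\Lambda^jT[j]$ are good, then $C_e$ is good by (1), and so all $\mathcal L_e\otimes\Lambda^jT[j]$ are good. They are good for $e\gg0$ by Fujita's theorem. Descending to $e=0$ proves Theorem 2.1. ∎

### 2.3. Proof of Theorem 2.2

Here we have no decomposition of $C_e$. We instead control the cohomology of Frobenius pullbacks, in the spirit of Arapura's Frobenius amplitude [Ar]. The sequences (Z2) let us remove Frobenius pullbacks one at a time, at an explicit cost.

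**Step 1: reduction to large $e$.** Let $\mathsf S(e)$ be the following assertion.

> For every finite, possibly empty, product $U=\bigotimes_s\mathrm{Fr}^{h_s*}\Lambda^{j_s}T$ with $0\le h_s\le e$, the object $\mathcal L_e\otimes U[J]$ is good, where $J=\sum_sj_s$.

We claim that $\mathsf S(e+1)$ implies $\mathsf S(e)$. Use descending induction on $J$, the case $J\ge d$ being trivial.

By (1), the complex $C=C_e\otimes U[J]$ is an iterated extension of the objects
$$\mathrm{Fr}_*(\mathcal L_{e+1}\otimes\Lambda^jT\otimes\mathrm{Fr}^*U)[J+j],\qquad j\geq0.$$
So $C$ is good by $\mathsf S(e+1)$. Its truncation $\tau_{<-J}C$ is an iterated extension of the objects $\mathcal L_e\otimes\Lambda^jT\otimes U[J+j]$ with $j\ge1$, so it is good by induction. The triangle
$$C\to\mathcal L_e\otimes U[J]\to(\tau_{<-J}C)[1]$$
proves the claim.

Since $\mathsf S(0)$ contains the theorem, it remains to prove $\mathsf S(e)$ for $e\gg0$.

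**Step 2: exterior powers of $T$.** Let $\mathcal N$ be the class of objects
$$\Bigl(\bigotimes_{s=1}^N\Lambda^{i_s}E_s^\vee\Bigr)[t],\qquad E_s\in\mathcal E,\quad N\le2t.$$
It is closed under tensor products. We claim that
$$\Lambda^jT[j]\in\langle\mathcal N\rangle.\tag{2}$$

Write $\Gamma^i$ for divided powers. For any vector bundle $U$ and $j\ge1$, the dual Koszul complex
$$0\to\Gamma^jU\to\Gamma^{j-1}U\otimes U\to\dots\to U\otimes\Lambda^{j-1}U\to\Lambda^jU\to0$$
is exact in every characteristic. Reading it from either end and inducting on $j$ gives:

(a) $\Gamma^jU[j]$ is an iterated extension of nonempty tensor products of objects $\Lambda^iU[1]$, with $i\ge1$.

(b) $\Lambda^jU[j]$ is an iterated extension of tensor products of objects $\Gamma^iU[2i-1]$, with $i\ge1$.

Put $U_1=E'^\vee$ and $U_2=E''^\vee$. By (Z1) and (b), it suffices to show that $\Gamma^i(U_1\otimes U_2)[2i-1]\in\langle\mathcal N\rangle$ for $i\geq1$.

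The bundle $\Gamma^i(U_1\otimes U_2)$ is associated with a polynomial representation of bidegree $(i,i)$ of a product of two general linear groups. Such representations are the modules over a tensor product of two Schur algebras. As a module over itself, a Schur algebra of degree $i$ is a sum of representations $\Gamma^\alpha=\bigotimes_s\Gamma^{\alpha_s}$ with $|\alpha|=i$ [Gr]. Taking a free resolution, we obtain a left resolution of $\Gamma^i(U_1\otimes U_2)$ by sums of bundles $\Gamma^\alpha U_1\otimes\Gamma^\beta U_2$ with $|\alpha|=|\beta|=i$.

By (a), $\Gamma^\alpha U_1\otimes\Gamma^\beta U_2[2i-1]$ is an iterated extension of products of $N\ge2$ exterior powers, shifted by $N-1$. These lie in $\mathcal N$ because $N\le2(N-1)$. This proves (2).

**Step 3: cost and size.** Put $w_j(y)=y^{-1}+\dots+y^{-j}$ and $w_0=0$. Then
$$y\,w_j(y)=1+w_{j-1}(y),\qquad 1+\gamma w_\rho(p)=\gamma.\tag{3}$$
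Since $w_\rho(p)<1$, we can fix a real number $x$ with $1<x<p$ and $w_\rho(x)\le1$.

A **monomial** is an expression
$$M=N_0\otimes\bigotimes_s\mathrm{Fr}^{h_s*}\Lambda^{j_s}E_s,$$
where $E_s\in\mathcal E$, $1\le j_s\le\rho$, and $N_0$ is a line bundle with $N_0\equiv-u\omega$, $u\ge0$. We call $h_s\geq0$ the height of the $s$-th factor. Define
$$\operatorname{cost}(M)=u+\gamma\sum_sp^{h_s}w_{j_s}(p),\qquad \operatorname{size}(M)=\sum_sx^{h_s}w_{j_s}(x).$$
Both are additive under tensor products.

We regard $\mathrm{Fr}^{h*}\Lambda^iE^\vee$ as a monomial through $\Lambda^iE^\vee=(\det E)^{-1}\otimes\Lambda^{\operatorname{rk}E-i}E$, omitting trivial factors. By (3) and the choice of $x$,
$$\operatorname{cost}(\mathrm{Fr}^{h*}\Lambda^iE^\vee)\le\gamma p^h,\qquad\operatorname{size}(\mathrm{Fr}^{h*}\Lambda^iE^\vee)\le x^h.\tag{4}$$

Call $M[t]$ **$e$-admissible** if $t\ge0$, all heights are at most $e$, and
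$$\operatorname{cost}(M)\le2t\gamma p^e,\qquad\operatorname{size}(M)\le2tx^e.$$
By (2) and (4), every object $U[J]$ occurring in $\mathsf S(e)$ lies in $\langle e\text{-admissible objects}\rangle$.

**Step 4: removing Frobenius pullbacks.** Let $\mathcal A_e$ be the class of $e$-admissible objects with $t\le d-1$ and all heights $0$. We claim that every $e$-admissible $M[t]$ lies in $\langle\mathcal A_e\rangle$.

Use descending induction on $t$, the case $t\ge d$ being trivial. For fixed $t$, use induction on $\sum_s3^{h_s}$. We may suppose that $M=M'\otimes\mathrm{Fr}^{h*}\Lambda^jE$ with $h\ge1$.

By (Z2), $\Lambda^jH$ surjects onto $\mathrm{Fr}^*\Lambda^jE$. The kernel is filtered with quotients $\mathrm{Fr}^*(\Lambda^{j-i}E\otimes\Lambda^iE_1^\vee)$ for $1\le i\le j$. Also, $\Lambda^jH$ is filtered with quotients $\Lambda^{j-i}E_2\otimes\Lambda^iE_3^\vee$ for $0\le i\le j$. Hence $M[t]$ is an iterated extension of the objects
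$$M'\otimes\mathrm{Fr}^{(h-1)*}(\Lambda^{j-i}E_2\otimes\Lambda^iE_3^\vee)[t]\qquad(0\le i\le j),\tag{5}$$
$$M'\otimes\mathrm{Fr}^{h*}(\Lambda^{j-i}E\otimes\Lambda^iE_1^\vee)[t+1]\qquad(1\le i\le j).\tag{6}$$

In (5), neither cost nor size has increased. This is clear for $i=0$. For $i\ge1$, (3) and (4) show that the new factors have total cost at most
$$\gamma p^{h-1}(w_{j-1}(p)+1)=\gamma p^hw_j(p),$$
and total size at most $x^{h-1}(w_{j-1}(x)+1)=x^hw_j(x)$. So (5) is $e$-admissible, and $\sum3^{h_s}$ has decreased.

In (6), cost and size have increased by at most $\gamma p^e$ and $x^e$ respectively, while $t$ has increased by one. So (6) is $e$-admissible too. The induction hypotheses apply to both, which proves the claim.

**Step 5: conclusion.** Fix an ample line bundle $\mathcal O(1)$. Resolve each of the finitely many bundles $\Lambda^jE$, $E\in\mathcal E$, by sums of nonpositive powers of $\mathcal O(1)$. This gives a constant $c$ with $\Lambda^jE\in\langle\mathcal O(-l):0\le l\le c\rangle$.

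Let $M[t]\in\mathcal A_e$. Then $u\le\kappa_0p^e$. Each exterior-power factor has size at least $1/x$, so there are at most $2dx^{e+1}$ of them. Therefore
$$\mathcal L_e\otimes M[t]\in\bigl\langle\mathcal L_e\otimes N_0(-l):0\le l\le2cdx^{e+1}\bigr\rangle .$$
The line bundles on the right have numerical class
$$p^e(A-\kappa_0\omega)+(\kappa_0p^e-u)\,\omega+O(x^e),$$
with an error term uniform in $M$ and $l$. The class $A-\kappa_0\omega$ is ample, the second term is nef, and $x<p$. By Fujita's theorem, all these line bundles are good for $e\gg0$. By Steps 3 and 4, $\mathsf S(e)$ holds for $e\gg0$. ∎

## 3. Unitary Shimura varieties

### 3.1. Compactifications

We use the following results of Lan, valid at every good prime for data of type A. See [La, Theorems 6.4.1.1, 7.2.4.1, 7.3.3.4 and Proposition 7.2.4.3], and also [LSt, §2.1] for (C3).

**(C1)** There is a smooth projective toroidal compactification $\mathcal X/W$ whose boundary is a relative simple normal crossings divisor. Write $(X,D)$ for the special fibre. The universal abelian scheme and its dual extend to semi-abelian schemes $G$ and $G^\vee$, and the polarization identifies their Lie algebras. The Hodge bundle decomposes as $\omega_G=\bigoplus_\tau E_\tau^{\oplus r}$, with $\operatorname{rk}E_\tau=a_\tau$. The Kodaira–Spencer map gives
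$$\Omega^1_X(\log D)\cong\bigoplus_{\tau\in\Phi}E_\tau\otimes E_{\bar\tau}.\tag{7}$$

**(C2)** The scheme $\mathcal Y$ is flat and projective over $W$, and $Y$ is normal. There is a map $\pi:\mathcal X\to\mathcal Y$ with $\pi^{-1}(\mathcal S)=\mathcal S$ and $\pi^*\lambda=\det\omega_G$. We have $\pi_*\mathcal O=\mathcal O$, both over $W$ and over $\mathbf F$. The class $\omega=\frac1{2r}\pi^*\lambda$ satisfies (P).

**(C3)** The scheme $\mathcal Y$ has a finite filtration by closed subsets whose successive differences are the strata. Each stratum $\mathcal S'$ is finite étale over $W$, or is a PEL moduli scheme of neat level with good reduction, with the same $B$ and with signature $(a_\tau-t)_\tau$ for some $t\ge0$. The completion of $\mathcal X$ along $\pi^{-1}(\mathcal S')$ is a quotient $\mathfrak X/\Gamma$ by a free action. Over $\mathfrak X$, the group $G$ is an extension of the pullback of the universal abelian scheme of $\mathcal S'$ by a split torus. The group $\Gamma$ is a neat arithmetic group of $\mathcal O_B$-linear automorphisms of the character lattice of this torus.

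For a CM type $\Phi$, put $E_\Phi=\bigoplus_{\tau\in\Phi}E_\tau$. Let $\sigma$ denote the action of Frobenius on the embeddings of $F$.

**Lemma 3.1.** *There are vector bundles $H_\tau$ on $X$ and exact sequences*
$$0\to E_\tau\to H_\tau\to E_{\bar\tau}^\vee\to0,\qquad0\to\mathrm{Fr}^*E_{\bar\tau}^\vee\to H_{\sigma\tau}\to\mathrm{Fr}^*E_\tau\to0.$$

*Proof.* On $S$, these are the components of the Hodge and conjugate filtrations of $H^1_{\rm dR}$. Their extension to the boundary is known for odd $p$ and suitable cone decompositions [GK, Theorem 6.2.1]. We give a construction that needs neither restriction.

Let $R$ be a completed local ring of $X$. Let $\mathsf T$ and $\mathsf A$ be the toric and abelian parts of the Raynaud extension of $G_R$. Let $N$ be the Cartier dual of the finite part of $G^\vee_R[p]$. It is a truncated Barsotti–Tate group over $R$, and it equals $G[p]/\mathsf T[p]$ away from $D$ [FC, Chapters II–III]. Its contravariant Dieudonné module $\mathbf D(N)$ has exact sequences
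$$0\to\omega_{\mathsf A}\to\mathbf D(N)\to\operatorname{Lie}G^\vee\to0,\qquad 0\to\mathrm{Fr}^*\operatorname{Lie}G^\vee\to\mathbf D(N)\to\mathrm{Fr}^*\omega_{\mathsf A}\to0.$$

Let $H_R$ be the pushout of $\mathbf D(N)\leftarrow\omega_{\mathsf A}\to\omega_G$. It equals $H^1_{\rm dR}$ away from $D$, and it is an extension of $\operatorname{Lie}G^\vee$ by $\omega_G$. The Verschiebungs of $N$ and $G$ define a map $H_R\to\mathrm{Fr}^*\omega_G$. Verschiebung is an isomorphism on $H_R/\mathbf D(N)=\omega_{\mathsf T}$. So this map is surjective, with kernel $\mathrm{Fr}^*\operatorname{Lie}G^\vee$.

Let $H$ be the reflexive extension of $H^1_{\rm dR}$ defined by these lattices at the generic points of $D$. Let $R'$ be the completion of $R$ at a height one prime. The finite part of $G^\vee[p]$ over $R$ maps into the finite part over $R'$, so $H_R\otimes R'\subset H_{R'}$. Equality holds because both are extensions of $\operatorname{Lie}G^\vee$ by $\omega_G$. By reflexivity, $H\otimes R=H_R$ for every $R$. So $H$ is locally free and has both exact sequences. Now decompose under $\mathcal O_B$. ∎

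Taking determinants gives
$$\det H_{\sigma\tau}\cong(\det H_\tau)^p,\qquad \det H_\tau\cong\det E_\tau\otimes(\det E_{\bar\tau})^{-1}.$$
So $\det H_\tau$ is torsion and $\det E_\tau\equiv\det E_{\bar\tau}$. Together with (7), this gives
$$\det E_\Phi\equiv\omega\ \text{ for every }\Phi,\qquad K_X+D\equiv n\omega.\tag{8}$$

**Lemma 3.2.** *The bundle $\det E_\Phi$ descends to a line bundle of weight $1$ on $\mathcal Y$.*

*Proof.* By the theorem on formal functions, it suffices to trivialize $\det E_\Phi$ on the completion along the fibre of $\pi$ over each closed point. By (C3), it is trivial on the corresponding $\Gamma$-cover, and $g\in\Gamma$ acts on a generator by $\prod_{\tau\in\Phi}\tau(\operatorname{Nrd}g)^{\pm1}$.

Since $\operatorname{Nrd}g\in\mathcal O_F^\times$, this is an algebraic integer all of whose conjugates have absolute value $1$. It is therefore a root of unity, and it equals $1$ by neatness. The weight is given by (8). ∎

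### 3.2. Cusp forms

Let $\partial Y$ be the reduced boundary of $Y$, with ideal sheaf $\mathcal I=\pi_*\mathcal O(-D)$.

**Proposition 3.3.** *If $M$ is a line bundle on $Y$ of weight $k>k_0$, then $H^i(Y,\mathcal I\otimes M)=0$ for $i>0$. Moreover $\mathcal O_{\partial Y}=\pi_*\mathcal O_D$.*

*Proof.* By (8), $\pi^*M(-D)=\mathcal O(K_X+L)$ with $L\equiv(k-n)\omega$. If $p\ge n$, Theorem 2.1 applies by (7).

If $p<n$, apply Theorem 2.2 with $\mathcal E=\{E_\Phi\}_\Phi$. Condition (Z1) holds because (7) is a direct summand of $E_\Phi\otimes E_{\bar\Phi}$. Condition (Z2) follows from Lemma 3.1, because $\sigma\Phi$ is again a CM type.

In both cases $H^i(X,\pi^*M(-D))=0$ for $i>0$. Taking for $M$ all large powers of $\lambda$ shows that $R^i\pi_*\mathcal O(-D)=0$ for $i>0$. The two assertions now follow from the Leray spectral sequence and from the sequence $0\to\mathcal O(-D)\to\mathcal O\to\mathcal O_D\to0$. ∎

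### 3.3. The boundary

The Hasse invariant is not cuspidal, so we need an induction over the boundary strata. This idea appears in [GM] for Siegel varieties. We use seminormality to control how the closures of the strata meet.

Write $Y=Z_0\supset Z_1\supset\dots\supset Z_q=\emptyset$, where each $Z_s$ is reduced and closed and $S_s=Z_s\setminus Z_{s+1}$ is a stratum. Let $X_s$ and $Y_s$ be toroidal and minimal compactifications of $S_s$, and let $\mathcal I_s$ be the boundary ideal of $Y_s$. If $S_s$ is finite, take $X_s=Y_s=S_s$.

**Lemma 3.4.** *The inclusion of $S_s$ extends to a finite map $\nu:Y_s\to Z_s$ with $\nu^{-1}(S_s)=S_s$. Pullback by $\nu$ preserves weights.*

*Proof.* Let $\lambda_s$ be the Hodge line bundle of $Y_s$. By (C3), a basis of the character lattice of the torus identifies $\lambda|_{S_s}$ with $\lambda_s|_{S_s}$, up to sign. Choose an even $N$ with $\lambda^N$ very ample.

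Let $R$ be a discrete valuation ring, with a map $\operatorname{Spec}R\to X_s$ sending the generic point into $S_s$. After extending $R$, lift the generic point along $\pi$, and extend this lift to $\operatorname{Spec}R\to X$ by properness. The maximal torus of the generic fibre of $G_R$ extends to a closed subtorus of $G_R$. The quotient is a semi-abelian model of the abelian part. By uniqueness of such models, it is the one pulled back from $X_s$ [FC, I.2.7, I.2.9]. Hence $\lambda^N$ and $\lambda_s^N$ define the same $R$-lattice.

Every boundary point of the smooth scheme $X_s$ is the centre of such a valuation. So the global sections of $\lambda^N$ extend from $S_s$ to $X_s$ and generate $\lambda_s^N$ there. They define a map $X_s\to Z_s$ that contracts the fibres of $X_s\to Y_s$. It therefore factors through a map $\nu$ with $\nu^*\lambda^N=\lambda_s^N$, and $\nu$ is finite by ampleness.

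Finally, the dense open immersion $S_s\to\nu^{-1}(S_s)$ is a section of a separated map. So it is also closed, and hence an isomorphism. ∎

A reduced ring is **seminormal** if $u^3=v^2$ implies $(u,v)=(g^2,g^3)$ for some $g$ [Sw]. Normal rings are seminormal. In any reduced ring, $g$ is determined by $g^2$ and $g^3$. This has two consequences.

* Let $R$ be a seminormal subring of a reduced ring, and let $z$ be an element of the larger ring with $z^N\in R$ for all $N\gg0$. Then $z\in R$. Otherwise the largest power of $z$ outside $R$ would have its square and cube in $R$.
* The ring of functions on any open subset of a simple normal crossings divisor is seminormal. Indeed, $g$ exists on each smooth component, and by uniqueness these elements agree on the reduced pairwise intersections, so they glue.

By Proposition 3.3, the affine open subsets of each $\partial Y_s$ therefore have seminormal coordinate rings.

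**Lemma 3.5.** *The ideal of $Z_{s+1}$ in $Z_s$ maps isomorphically onto $\nu_*\mathcal I_s$.*

*Proof.* Work over a fixed affine open subset of $Y$. Let $R$, $R/J$, $R'$ and $R'/I$ be the coordinate rings of $Z_s$, $Z_{s+1}$, $Y_s$ and $\partial Y_s$. We show that if $R$ is seminormal, then $J\to I$ is bijective and $R/J$ is seminormal. Since $Z_0=Y$ is normal, the lemma follows by induction on $s$.

The map $R\to R'\times R/J$ is injective, so $J\to I$ is injective. The cokernel of $R\to R'$ is a finite module supported on $V(J)$. So $J^cR'$ lies in the image of $J$ for some $c$.

Let $g\in I=\sqrt{JR'}$. Then $(g,0)^N\in R$ for all $N\gg0$, and hence $(g,0)\in R$ by seminormality. Thus $J\to I$ is bijective.

Now let $u,v\in R/J$ satisfy $u^3=v^2$. Since $R'/I$ is seminormal, there is $g\in R'$ such that $u,v$ have the same images as $g^2,g^3$ in $R'/I$. Since $J\to I$ is surjective, we can choose lifts $\tilde u,\tilde v\in R$ whose images in $R'$ are exactly $g^2,g^3$.

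Then $\tilde u^3=\tilde v^2$ in $R'\times R/J$, hence in $R$. So $(\tilde u,\tilde v)=(z^2,z^3)$ for some $z\in R$. Reducing modulo $J$ shows that $R/J$ is seminormal. ∎

### 3.4. Proof of Theorem B

Put $M=\mathcal M|_Y$. By Lemma 3.5, $M$ has a finite filtration with quotients $\nu_*(\mathcal I_s\otimes\nu^*M)$.

The quotients coming from finite strata have no higher cohomology. For the other strata, the invariants $n,d,\rho$ are no larger than those of $S$, and hence neither is $k_0$. Their quotients have no higher cohomology by Lemma 3.4 and Proposition 3.3. Hence $H^i(Y,M)=0$ for $i>0$.

It follows that multiplication by $p$ is surjective on the finitely generated $W$-module $H^1(\mathcal Y,\mathcal M)$. This module is therefore zero, and every section of $M$ lifts.

The invariant of [GN17, Theorem 1.1] is a section of $\lambda^N$ on $Y$, where $N$ is a positive multiple of $p-1$. Its weight is $2rN\ge2(p-1)$. This exceeds $k_0=n$ when $p$ is odd and $p\ge n$. ∎

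### 3.5. Proof of Theorem A, parts 1 and 2

Here $n=a+b\ge3$, $d=ab\ge2$ and $\rho=b$. By Lemma 3.2, $\omega_a$ extends to a line bundle of weight $1$ on $\mathcal Y$. The scheme $Y$ is normal and its boundary has codimension at least $n-1\ge2$, so $\mathrm{Ha}$ extends to $Y$. By Theorem B,
$$\mathrm{Ha}^m\text{ lifts whenever }m(p^2-1)>k_0.$$

If $p\ge n$, then $k_0=n<p^2-1$. If $p(p-1)\ge2d+n$, then $p$ is odd and
$$k_0<\frac{p-1}{p-2}\,(n+2d-2)\le\frac{p-1}{p-2}\,(p^2-p-2)=p^2-1.$$
This proves part 1. Part 2 follows because $\gamma<2$ for odd $p$ and $\gamma=2^b$ for $p=2$. ∎

## 4. Hasse invariants that do not lift

We prove part 3 of Theorem A. The argument uses the classical principle that modular forms of small weight have only degenerate Fourier coefficients (Resnikoff [Re]; also Freitag and Howe). Over a division algebra, the only degenerate index is zero. We prove the case we need.

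**The datum.** Choose a prime $v\bar v$ that splits in $F$. Let $B$ be the central division algebra over $F$ with invariants $1/\delta$ at $v$, $-1/\delta$ at $\bar v$, and $0$ elsewhere. It has degree $\delta$. Its corestriction to $\mathbf Q$ is trivial, so it has an involution $*$ of the second kind, by Albert's theorem.

The algebra $B$ splits at $p$ and $\infty$. Conjugating $*$ by a symmetric element chosen by weak approximation, we may assume that at both places it is isomorphic to the conjugate transpose. Give $V=B^3$ the Hermitian form
$$\psi(x,y)=x_1y_3^*+x_2y_2^*+x_3y_1^*$$
and the alternating form $\operatorname{Tr}_{F/\mathbf Q}\bigl(\sqrt{\operatorname{disc}F}\cdot\operatorname{Trd}\psi\bigr)$.

This is a PEL datum of signature $(\delta,2\delta)$. It has good reduction at $p$, because $M_\delta(\mathbf Z_{p^2})$ is a $*$-stable maximal order and $M_\delta(\mathbf Z_{p^2})^3$ is a self-dual lattice.

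Let $\mathbf H$ be the special unitary group of the hyperbolic plane $x_2=0$. Then $\mathbf H(\mathbf R)=\mathrm{SU}(\delta,\delta)$ acts on
$$\mathfrak H=\{Z\in M_\delta(\mathbf C):\operatorname{Im}Z=(Z-Z^*)/2i>0\}.$$
The restriction of $\omega_a$ to $\mathfrak H$ has the usual automorphy factor $j(g,Z)=\det(C_gZ+D_g)$.

**Lemma 4.1.** *Let $f$ be a holomorphic modular form on $\mathfrak H$ of integer weight $k$, with $0<k<\delta$, for an arithmetic subgroup $\Gamma\subset\mathbf H(\mathbf Q)$. Then $f=0$.*

*Proof.* We first show that $f$ is square integrable. Since $B$ is a division algebra, $\mathbf H$ has $\mathbf Q$-rank one. So $\Gamma\backslash\mathfrak H$ is covered by finitely many rational translates of a Siegel set $\{U+itU':t\ge t_0\}$. Here $U$ ranges over a compact set of Hermitian matrices, and $U'$ over a compact set of positive definite matrices of determinant one.

By the Koecher principle, the rational translates of $f$ are bounded on this set. The invariant measure is $\det(\operatorname{Im}Z)^{-2\delta}$ times Lebesgue measure. So the Petersson integral of $f$ is at most a constant times
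$$\int_{t_0}^\infty t^{k\delta-\delta^2}\,\frac{dt}t<\infty.$$

Put $\phi_Z(g)=j(g,Z)^{-k}f(gZ)$. Then $\phi_Z\in L^2(\Gamma\backslash\mathbf H(\mathbf R))$. Invariance of Haar measure gives $\|\phi_Z\|^2=c\det(\operatorname{Im}Z)^{-k}$ for a constant $c$. The map $Z\mapsto\phi_Z$ is pointwise holomorphic and locally bounded in norm, so it is holomorphic with values in $L^2$. By analytic continuation from the diagonal,
$$\langle\phi_Z,\phi_{Z'}\rangle=c\det\bigl((Z-Z'^*)/2i\bigr)^{-k}.$$

Let $\Delta=\det(\partial/\partial Z_{ij})$. Cayley's identity states that
$$\Delta\det(Z)^s=s(s+1)\cdots(s+\delta-1)\det(Z)^{s-1}.$$
The right side vanishes for $s=-k$. So $\Delta\phi_Z$ is orthogonal to every $\phi_{Z'}$. It also lies in their closed span, so it is zero. Since $\Delta\phi_Z(g)$ is continuous in $g$, we may evaluate at $g=1$ and obtain $\Delta f=0$.

Write $f=\sum_\beta c_\beta e^{2\pi i\operatorname{tr}(\beta Z)}$, where $\beta$ runs over a lattice of Hermitian elements of $B$. Then $c_\beta\det\beta=0$ for all $\beta$. For $\beta\neq0$ we have $\det\beta=\operatorname{Nrd}\beta\ne0$, so $f$ is constant. A constant form of positive weight is zero. ∎

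**End of the proof.** Suppose that $\mathrm{Ha}^m$ lifts at some level, which we may take to be neat, and that $k=m(p^2-1)$ satisfies $0<k<\delta$.

Each connected component of the smooth proper $W$-scheme $\mathcal X$ meets $S$ and has geometrically connected generic fibre. The μ-ordinary locus is dense in $S$ [We]. So the lift is nonzero on every component of the complex fibre of $\mathcal S$. In particular, there is a nonzero holomorphic form of weight $k$ for an arithmetic subgroup of $\mathrm{SU}(V,\psi)$.

By real approximation, some rational translate of this form does not vanish at a chosen point of $\mathfrak H$. Its restriction to $\mathfrak H$ is a nonzero form of weight $k$ for an arithmetic subgroup of $\mathbf H(\mathbf Q)$. This contradicts Lemma 4.1 and completes the proof of Theorem A. ∎

## References

* [Ar] D. Arapura, *Frobenius amplitude and strong vanishing theorems for vector bundles*, Duke Math. J. 121 (2004).
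* [BN] S. Böcherer, S. Nagaoka, *On mod p properties of Siegel modular forms*, Math. Ann. 338 (2007).
* [Bo] G. Boxer, *Torsion in the coherent cohomology of Shimura varieties and Galois representations*, thesis, Harvard, 2015.
* [DI] P. Deligne, L. Illusie, *Relèvements modulo p² et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).
* [FC] G. Faltings, C.-L. Chai, *Degeneration of abelian varieties*, Springer, 1990.
* [Fu] T. Fujita, *Vanishing theorems for semipositive line bundles*, in Lecture Notes in Math. 1016, 1983.
* [GK] W. Goldring, J.-S. Koskivirta, *Strata Hasse invariants, Hecke algebras and Galois representations*, Invent. Math. 217 (2019).
* [GM] A. Ghitza, S. Mullane, *Cohomological vanishing on Siegel modular varieties and applications to lifting Siegel modular forms*, arXiv:1403.2451.
* [GN13] W. Goldring, M.-H. Nicole, *A μ-ordinary Hasse invariant*, arXiv:1302.1614.
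* [GN17] W. Goldring, M.-H. Nicole, *The μ-ordinary Hasse invariant of unitary Shimura varieties*, J. reine angew. Math. 728 (2017).
* [Gr] J. A. Green, *Polynomial representations of GLₙ*, Lecture Notes in Math. 830, 1980.
* [Ha] N. Hara, *A characterization of rational singularities in terms of injectivity of Frobenius maps*, Amer. J. Math. 120 (1998).
* [KW] J.-S. Koskivirta, T. Wedhorn, *Generalized μ-ordinary Hasse invariants*, arXiv:1406.2178.
* [La] K.-W. Lan, *Arithmetic compactifications of PEL-type Shimura varieties*, Princeton, 2013.
* [LS] K.-W. Lan, J. Suh, *Liftability of mod p cusp forms of parallel weights*, IMRN (2011).
* [LSt] K.-W. Lan, B. Stroh, *Nearby cycles of automorphic étale sheaves, II*, in *Cohomology of arithmetic groups*, Springer, 2018.
* [Pe] A. Petrov, *Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator*, arXiv:2302.11389.
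* [Re] H. L. Resnikoff, *Automorphic forms of singular weight are singular forms*, Math. Ann. 215 (1975).
* [Sw] R. G. Swan, *On seminormality*, J. Algebra 67 (1980).
* [We] T. Wedhorn, *Ordinariness in good reductions of Shimura varieties of PEL-type*, Ann. Sci. ENS 32 (1999).
* [Zh] Z. Zhang, *De Rham–Higgs comparison for mixed Hodge modules in positive characteristic*, arXiv:2507.15175.
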